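\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\newtheorem*{CorD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Baker domains without singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the conformal models of the invariant Baker domains of meromorphic functions that contain no singular value. Such a Baker domain covers a plane domain on which the dynamics is a translation or a dilation. We show that a hyperbolic invariant domain arises in this way if and only if it has no punctures, and we determine which domains arise in each finite degree. This extends the classification of univalent Baker domains from entire to meromorphic functions. In particular, a meromorphic function can be univalent on an infinitely connected Baker domain.
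\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $f\colon\C\to\Ch$ be a transcendental meromorphic function. Its \emph{Fatou set} is the largest open set on which the iterates $f^n$ are defined and normal, and the complement in $\Ch$ is the \emph{Julia set} $J(f)$. An \emph{invariant Baker domain} is a component $U$ of the Fatou set with $f(U)\subset U$ on which $f^n\to\infty$. We write $S(f)$ for the closure of the set of finite critical and asymptotic values, called \emph{singular values}, and $P(f)$ for the closure of their forward orbits. For background we refer to \cite{Ber93}.

Attracting and parabolic basins always contain singular values, but Baker domains need not. The position of $P(f)$ relative to a Baker domain has been studied in \cite{Ber95,MR13,BFJK20,Rem22}. Here we ask what a Baker domain $U$ with $U\cap S(f)=\emptyset$ can be as a conformal dynamical system. In this situation $f\colon U\to U$ is an unbranched covering.

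If $U$ is simply connected, which is always so for entire $f$, the answer is known. The covering is an automorphism, conjugate to a translation of a strip or of a half-plane, and both cases occur \cite{Kon99,BF01}. Nothing new happens if $f$ has finitely many poles. Indeed, K\"onig \cite{Kon99} showed that Cowen's linearization \cite{Cow81} then holds on a simply connected absorbing domain. Bergweiler and Zheng \cite{BZ12} point out that a multiply connected Baker domain with such a linearization contains singular values, and that $f$ is not univalent on it.

With infinitely many poles this linearization can fail \cite{Kon99,BFJK15}. Rempe \cite{Rem22} constructed a function with a multiply connected Baker domain all of whose singular values are superattracting periodic points, and so lie outside the Baker domain. As far as we know, these results leave two questions open. Can $f$ be univalent, or a covering of finite degree, on a multiply connected Baker domain? And which domains replace the strip and the half-plane in the classification? We answer both.

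\begin{defn}
Let $T(w)=w+1$ and $\Lambda=\C$, or let $T(w)=\lambda w$ with $|\lambda|>1$ and $\Lambda=\C\setminus\{0\}$. A \emph{model} is a pair $(\Omega,T)$, where $\Omega\subset\Lambda$ is a domain with $T(\Omega)=\Omega$. It is a \emph{model of} the invariant Baker domain $U$ if there is a holomorphic covering $\varphi\colon U\to\Omega$ such that
\begin{equation}\label{eq:model}
\varphi\circ f=T\circ\varphi,\qquad
\varphi(z)=\varphi(z')\iff f^n(z)=f^n(z')\text{ for some }n\ge0.
\end{equation}
A model is \emph{regular} if $\Omega$ is the interior of its closure in $\Ch$.
\end{defn}

By \eqref{eq:model}, a model of $U$ is unique up to conformal conjugacy. Moreover, $\Omega/T$ is the space $U/f$ of grand orbits in $U$.

\begin{ThmA}
Every invariant Baker domain that contains no singular value has a model. A model $(\Omega,T)$ is the model of such a Baker domain if and only if $\Lambda\setminus\Omega$ is non-empty and has no isolated points.
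\end{ThmA}

Finite degree imposes exactly one further restriction.

\begin{ThmB}
For a model $(\Omega,T)$ and an integer $d\ge1$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $(\Omega,T)$ is a model of an invariant Baker domain $U$ of a meromorphic function $f$, where $f\colon U\to U$ is an unbranched covering of degree $d$.
\item $(\Omega,T)$ is conformally conjugate to a regular model, and $\Omega$ is multiply connected if $d\ge2$.
\end{enumerate}
In {\rm(i)}, the function can be chosen so that $U\cap P(f)=\emptyset$.
\end{ThmB}

For $d=1$ the map $\varphi$ is a conjugacy, so we obtain the full classification of univalent Baker domains.

\begin{CorC}
Up to conformal conjugacy, the univalent invariant Baker domains of transcendental meromorphic functions are exactly the regular models. In particular, there are infinitely connected univalent Baker domains.
\end{CorC}

For quotients of finite topological type the classification becomes a short list. Each end of such a surface is conformally either a punctured disk (a \emph{puncture}) or an annulus of finite modulus (a \emph{hole}).

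\begin{CorD}
Let $X$ be a Riemann surface of finite topological type with $h$ holes and $p$ punctures. Then $X\simeq U/f$ for some invariant Baker domain $U$ without singular values if and only if $h\ge1$ and one of the following holds:
\begin{enumerate}[\rm(a)]
\item $X$ has genus $1$ and $p=0$;
\item $X$ has genus $0$, $p\le2$ and $h+p\ge2$.
\end{enumerate}
If $X$ has genus $0$ and $h+p=2$, then $U$ is simply connected and $f|_U$ is univalent. In all other cases $U$ is infinitely connected and every finite degree occurs.
\end{CorD}

The existence of a model is close to results of Marden and Pommerenke \cite{MP80} and Bonfert \cite{Bon97} on self-maps of Riemann surfaces and plane domains, and we include a short proof. What is new is the determination of the models that occur. Our constructions insert poles along escaping orbits, as in \cite{RS06,BFJK15,Rem22}. We do this by the quasiconformal surgery of \cite{Rem22}, from which we also take the idea of capturing critical values with later poles. Regular domains play the corresponding role for bounded Fatou components in the work of Mart\'i-Pete, Rempe and Waterman \cite{MRW25}.

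We treat only invariant Baker domains. For degree at least two we classify the models, and not the coverings $\varphi$.

\section{Preliminaries and tools}

Closures and boundaries are taken in $\Ch$, the \emph{exterior} of $\Omega$ is $\Ch\setminus\overline\Omega$, and $\D(a,r)$ denotes a Euclidean disk. We write $\pi\colon\Lambda\to Y=\Lambda/T$ for the projection onto the quotient cylinder or torus. A \emph{prepole} is a point that some iterate maps to $\infty$. Prepoles of $f$ lie in $J(f)$, and $J(f)$ has no isolated points.

We use the following known results.
\begin{itemize}
\item An invariant Baker domain is simply or infinitely connected \cite{BKL91}.
\item If $U$ is an invariant Fatou component, then either $f\colon U\to U$ is proper, or it takes all but at most two values of $U$ infinitely often \cite{Bol99}.
\item A non-elementary group of automorphisms of $\D$ without elliptic elements is discrete, and the normalizer of a non-elementary Fuchsian group is discrete \cite{Bea83,Kat92}.
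\item Every plane domain is conformally equivalent to one whose conformal automorphisms are all M\"obius maps \cite{Mas68}.
\end{itemize}
For the compactness properties of quasiconformal maps see \cite[Chapter~II]{LV73}. We fix a smooth function $\eta\colon[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1/2]$ and $\eta=0$ on $[3/4,\infty)$.

\begin{lem}\label{lem:lift}
Let $T$ be an automorphism of a Riemann surface $\Omega$, and let $\varphi\colon U\to\Omega$ be a holomorphic covering satisfying \eqref{eq:model}. Let $G\subset\Omega$ be a domain with finitely generated fundamental group. Then for all large $n$ there are univalent maps $s_n\colon G\to U$ with $\varphi\circ s_n=T^n$ and $s_{n+1}=f\circ s_n$.
\end{lem}

\begin{proof}
Lift finitely many generators of $\pi_1(G,w_0)$ to paths starting at a point $z_0\in\varphi^{-1}(w_0)$. By \eqref{eq:model}, some iterate $f^m$ maps all these paths to loops. Hence $T^m|_G$ lifts to a map $s_m\colon G\to U$. Set $s_n=f^{n-m}\circ s_m$. These maps are injective because $\varphi\circ s_n=T^n$.
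\end{proof}

\begin{prop}\label{prop:model}
Let $U$ be an invariant Baker domain such that $f\colon U\to U$ is an unbranched covering. Then $U$ has a model. For each model $(\Omega,T)$ of $U$, the set $\Lambda\setminus\Omega$ is non-empty and has no isolated points.
\end{prop}

\begin{proof}
Write $U=\D/\Gamma$ and lift $f$ to an automorphism $G$ of $\D$. Then $G\Gamma G^{-1}\subset\Gamma$, so the groups $G^{-n}\Gamma G^n$ increase with $n$. Their union $\Gamma_\infty$ has no elliptic elements and is normalized by $G$. The group $\Gamma$ is trivial or non-elementary, so $\Gamma_\infty$ is discrete. Thus $G$ induces an automorphism $\tau$ of $\Sigma=\D/\Gamma_\infty$. The natural covering $\varphi\colon U\to\Sigma$ satisfies \eqref{eq:model} with $\tau$ in place of $T$.

If $\tau^m$ were the identity for some $m\ge1$, then $G^m\in G^{-n}\Gamma G^n$ for some $n$. This gives $G^m\in\Gamma$, so $f^m$ would be the identity on $U$. Hence $\tau$ has infinite order. It acts freely and properly discontinuously. For non-elementary $\Gamma$ this follows from the discreteness of the normalizer of $\Gamma_\infty$. For trivial $\Gamma$ it holds because $f^n\to\infty$, so that $G$ is not elliptic.

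By Lemma~\ref{lem:lift}, every compact subsurface of $\Sigma$ embeds in $\C$. So $\Sigma$ is planar, and by Koebe's uniformization theorem it is a plane domain. By Maskit's theorem we may assume that $\tau$ is a M\"obius map. It is not elliptic and has no fixed point in $\Sigma$, so a change of coordinates makes $(\Sigma,\tau)$ a model.

Now let $(\Omega,T)$ be any model of $U$. Since $U$ is hyperbolic, $\Omega\ne\Lambda$. Suppose that $x$ is an isolated point of $\Lambda\setminus\Omega$, and apply Lemma~\ref{lem:lift} to a small punctured disk around $x$. The univalent map $s_n$ extends meromorphically to $x$. We have $s_n(x)\notin U$, since $\varphi(s_n(w))\to T^n(x)\notin\Omega$ as $w\to x$. So $s_n(x)$ is an isolated point of $J(f)$, which is impossible.
\end{proof}

The next two lemmas describe the surgery; compare \cite[Propositions~2.1 and~3.1]{Rem22}.

\begin{lem}\label{lem:pole}
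For each $K>1$ there is $\delta>0$ with the following property. Let $B=\D(a,r)$ and let $v,v'\in\D(a,\delta r)$ be distinct. Then there is a $K$-quasiregular map $H\colon\Ch\to\Ch$ such that $H(a)=\infty$, $H$ is the identity outside $B$, and the critical values of $H$ are $v$ and $v'$. Moreover, $H$ is holomorphic outside a closed annulus $R\subset B$ with $H(R)\subset B$.
\end{lem}

\begin{proof}
We may take $B=\D$. Put
\[
H(z)=z+\eta(|z|)\left(\frac{v+v'}2+\frac{(v-v')^2}{16z}\right).
\]
On $\D(0,1/2)$ this is a rational map with critical points $\pm(v-v')/4$ and critical values $v,v'$. On $R=\{1/2\le|z|\le3/4\}$ it differs from the identity by $O(\delta)$ in the $C^1$ norm.
\end{proof}

\begin{lem}\label{lem:straight}
Let $g$ be a rational map with $g(\infty)=\infty$. Let $(B_i)$ be a family of disks with disjoint closures, locally finite in $\C$, such that
\begin{equation}\label{eq:wander}
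g^n(B_i)\cap B_k=\emptyset\qquad\text{for all $i,k$ and all $n\ge1$.}
\end{equation}
Let $H$ be given on each $B_i$ by Lemma~{\rm\ref{lem:pole}}, with a common $K$, and let $H$ be the identity elsewhere. Put $F=g\circ H$. Then there is a $K$-quasiconformal map $\psi$ fixing $0,1,\infty$ such that $\psi\circ F\circ\psi^{-1}$ is meromorphic in $\C$, and rational if the family is finite. The map $\psi$ is conformal on every open set whose forward orbit under $g$ avoids the disks.
\end{lem}

\begin{proof}
The map $F$ is holomorphic outside the annuli $R_i\subset B_i$, and $F(R_i)\subset g(B_i)$. By \eqref{eq:wander}, each $F$-orbit visits $\bigcup R_i$ at most once. If $F^n(z)\in\bigcup R_i$, let $\mu(z)$ be the complex dilatation of $F^{n+1}$ at $z$. At all other points put $\mu=0$. Then $\mu$ is $F$-invariant and $|\mu|\le(K-1)/(K+1)$. Take for $\psi$ the normalized solution of the Beltrami equation.
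\end{proof}

In this lemma the center of each $B_i$ is a pole of $F$. Each critical value of $F$ is either a critical value of $g$ or the $g$-image of a critical value of $H$.

We will also use the following observation. A curve tending to $\infty$ cannot eventually stay in a locally finite union of disjoint compact Jordan disks. Hence a map that tends to $\infty$ as $z\to\infty$ outside such a union has no finite asymptotic values.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\rm A]
The first assertion and the necessity in the second follow from Proposition~\ref{prop:model}. So let $(\Omega,T)$ be a model such that $Z=\Lambda\setminus\Omega$ is non-empty and has no isolated points. Let $X_1\subset X_2\subset\cdots$ be a compact exhaustion of $\pi(\Omega)$, and put $K_j=2^{2^{-j}}$.

\smallskip\noindent\emph{Step 1: a sequence of surgeries.}
For $j\ge0$ we construct a quasiregular map $F_j$ of the sphere, a homeomorphism $\Psi_j$, finitely many closed Jordan disks (the disks of stage $j$) and a finite set $C_j\subset Z$, such that:
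\begin{enumerate}[(a)]
\item $\Psi_j$ is $K_1\cdots K_j$-quasiconformal and fixes $0,1,\infty$, and $g_j=\Psi_jF_j\Psi_j^{-1}$ is rational;
\item $F_j=T$ outside the disks of stages at most $j$, and the forward $T$-orbit of $C_j$ avoids these disks;
\item each finite critical value of $F_j$ is a prepole of $F_j$ or lies in $C_j$.
\end{enumerate}
We start with $F_0=T$, $\Psi_0=\mathrm{id}$, no disks, and $C_0=\emptyset$.

Suppose that stage $j-1$ is complete. Choose $\rho>j$ so that $\D(0,\rho)$ contains all disks constructed so far, and also the finite points on the orbits of the prepoles in (c).

Every neighborhood of a point of $Z$ meets $Z$ in an uncountable set. So there is a finite set $N_j\subset Z$, which is $1/j$-dense in $Z$ in the spherical metric, such that $\pi$ is injective on $N_j$ and $\pi(N_j)\supset\pi(C_{j-1})$. Choose $n_j\ge j$ so large that the forward $T$-orbit of $T^{n_j}(N_j)$ avoids $\D(0,2\rho)$, and the forward $T$-orbit of each point of $C_{j-1}$ meets $T^{n_j}(N_j)$.

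For $x\in N_j$ let $B_x$ be a small round disk centered at $\Psi_{j-1}(T^{n_j}(x))$. The disks of stage $j$ are $D_x=\Psi_{j-1}^{-1}(\overline{B_x})$. We take them so small that they are disjoint and contained in $\Lambda$, and that:
\begin{itemize}
\item $\pi$ is injective on $\bigcup_xD_x$;
\item $\pi(D_x)\cap X_j=\emptyset$;
\item the forward $T$-orbit of $D_x$ avoids $\D(0,\rho)$.
\end{itemize}
By (b), $F_{j-1}=T$ along these orbits. Hence \eqref{eq:wander} holds for $g_{j-1}$ and the disks $B_x$.

Since $Z$ has no isolated points, we can apply Lemma~\ref{lem:pole} in $B_x$ with $K=K_j$ and with critical values $v_x,v_x'\in\Psi_{j-1}(Z)$. Let $H$ and $\psi$ be the maps from Lemma~\ref{lem:straight}, and set
\[
F_j=F_{j-1}\circ\Psi_{j-1}^{-1}\circ H\circ\Psi_{j-1},\qquad
\Psi_j=\psi\circ\Psi_{j-1},\qquad
C_j=T\circ\Psi_{j-1}^{-1}\bigl(\{v_x,v_x':x\in N_j\}\bigr).
\]
Then (a) and (b) hold, and $F_j=F_{j-1}$ outside the disks of stage $j$. The critical values of $F_j$ lie in $C_j$ or are critical values of $F_{j-1}$. Those which were already prepoles keep their orbits, by the choice of $\rho$. A point of $C_{j-1}$ follows its $T$-orbit until it reaches $T^{n_j}(N_j)$, which consists of poles of $F_j$. This proves (c).

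\smallskip\noindent\emph{Step 2: the limit function.}
The disks of all stages are disjoint and locally finite in $\C$. So on each bounded set the maps $F_j$ eventually coincide with a map $F\colon\C\to\Ch$. A subsequence of $(\Psi_j)$ converges uniformly to a $2$-quasiconformal map $\Psi$. Then $f=\Psi F\Psi^{-1}$ is a locally uniform limit of the $g_j$, so it is meromorphic. It has infinitely many poles and no finite asymptotic values, and all its finite critical values are prepoles. Thus $S(f)\subset J(f)$.

Let $W$ be the set of points of $\Omega$ that have a neighborhood whose forward $T$-orbit avoids all the disks. On $W$ we have $F=T$. By Lemma~\ref{lem:straight}, every $\Psi_j$ is conformal on $W$, and hence so is $\Psi$. Therefore $\Psi(W)$ lies in the Fatou set of $f$, and $f^n\to\infty$ there.

The disks of stage $j$ project outside $X_j$. So for each compact $L\subset\Omega$ we have $T^n(L)\subset W$ for all large $n$. Apply this to connected sets $L$ that contain a fixed point $w_0\in\Omega$ together with $T(w_0)$. We obtain an invariant Baker domain $U$ such that, for each compact $L\subset\Omega$, the set $\Psi(T^n(L))$ lies in $U$ for all large $n$. The domain $U$ contains no singular value.

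\smallskip\noindent\emph{Step 3: the model of $U$.}
Let $(\Omega_1,T_1)$ be a model of $U$, with covering $\varphi$. Define $\iota\colon\Omega\to\Omega_1$ by
\[
\iota(w)=T_1^{-n}\circ\varphi\circ\Psi\circ T^n(w)\qquad(n\text{ large}).
\]
This map is well defined and holomorphic, and $\iota\circ T=T_1\circ\iota$. It is injective by \eqref{eq:model}, because $F=T$ is injective on $W$. It remains to show that $\iota$ is onto.

Suppose not. Take $y\in\Omega_1\cap\bd\iota(\Omega)$ and a disk $\Delta\subset\Omega_1$ around $y$. Let $s_n\colon\Delta\to U$ be given by Lemma~\ref{lem:lift}, and consider the rescaled maps
\[
\chi_j=T^{-n_j}\circ\Psi^{-1}\circ s_{n_j}\colon\Delta\to\C.
\]
They are $2$-quasiconformal embeddings. Since $\Psi(T^{n_j}(N_j))$ consists of poles of $f$, the map $\chi_j$ omits $N_j$. The sets $N_j$ become dense in $Z$, so the $\chi_j$ form a normal family. Let $\chi$ be a limit function.

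If $\iota(w)\in\Delta$, then $s_n(\iota(w))$ and $\Psi(T^n(w))$ have the same image under $\varphi$ for large $n$. By \eqref{eq:model} they are equal for all sufficiently large $n$. Hence $\chi=\iota^{-1}$ on $\Delta\cap\iota(\Omega)$. In particular $\chi$ is non-constant, so it is a quasiconformal embedding.

Each point of $\chi(\Delta)$ has a neighborhood contained in $\chi_j(\Delta)$ for all large $j$ in the subsequence. Therefore $\chi(\Delta)$ is disjoint from $\overline Z=\Ch\setminus\Omega$. So $\chi(y)\in\Omega$, and by continuity $\iota(\chi(y))=y$. This contradicts the choice of $y$, since $\iota(\Omega)$ is open.
\end{proof}

We turn to Theorem~B. In the next three lemmas, $f\colon U\to U$ is an unbranched covering of finite degree $d$, and $(\Omega,T)$ is any model of $U$.

\begin{lem}\label{lem:regular}
The domain $U$ is the interior of its closure.
\end{lem}

\begin{proof}
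Otherwise $\overline U$ contains a disk in $\C$ that meets $J(f)$. The forward images of this disk have dense union and lie in $\overline U$, so $U$ is dense in $\Ch$.

As $f$ is transcendental, some disk admits $d+1$ inverse branches of $f$ with disjoint images. Each branch maps an open dense subset of this disk into $U$. Hence some point has $d+1$ preimages in $U$, a contradiction.
\end{proof}

The next lemma transfers this property from $U$ to the model.

\begin{lem}\label{lem:fill}
Let $D\subset\Lambda$ be a closed Jordan disk with smooth boundary $\gamma\subset\Omega$. Suppose that $\pi$ is injective on $D$ and that $D\not\subset\Omega$. Then there is a univalent map $e\colon\Omega\cup(\Ch\setminus D)\to\Ch$ with $e(\infty)=\infty$ whose image is not dense.
\end{lem}

\begin{proof}
Let $N\subset\Omega$ be a thin annular neighborhood of $\gamma$, and let $s_n\colon N\to U$ be given by Lemma~\ref{lem:lift}. The Jordan curves $\gamma_n=s_n(\gamma)$ tend to $\infty$. Let $D_n$ be the component of $\Ch\setminus\gamma_n$ that contains $s_n(N\cap\inter D)$. Both $V_n=U\cap D_n$ and $U\setminus\overline{D_n}$ are connected.

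Fix $w_0\in N\setminus D$. The set $\Omega\setminus\bigcup_{m\in\Z}T^m(D)$ is connected, so it contains a path $\alpha$ from $w_0$ to $T(w_0)$. By \eqref{eq:model}, there is $n_1$ such that for $n\ge n_1$ the lift of $T^n(\alpha)$ starting at $s_n(w_0)$ ends at $s_{n+1}(w_0)$. These lifts avoid all the curves $\gamma_m$. Hence the point $z_0=s_{n_1}(w_0)$ lies outside $\overline{D_n}$ for all $n\ge n_1$.

The $d$ preimages of $z_0$ in $U$ can be joined to $z_0$ by a compact connected subset of $U$. This set avoids $\gamma_n$ for large $n$. From now on let $n$ be large, so that $z_0\notin f(V_n)$.

The set $f(V_n)$ is open, and $f(V_n)\cup\gamma_{n+1}$ is closed in $U$ because $f|_U$ is proper. So $f(V_n)\setminus\overline{D_{n+1}}$ is open and closed in $U\setminus\overline{D_{n+1}}$. It omits $z_0$, so it is empty. Therefore $f(V_n)\subset V_{n+1}$, and
\[
f\colon V_n\cup\gamma_n\to V_{n+1}\cup\gamma_{n+1}
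\]
is a covering of bordered surfaces. It is injective on the boundary, so it is bijective.

Thus all iterates of $f$ are injective on $V_n\cup\gamma_n$, and by \eqref{eq:model} so is $\varphi$. It follows that $V_n$ is a component of $\varphi^{-1}(\Omega\setminus T^n(\gamma))$. Hence $\varphi$ maps it conformally onto $T^n(\Omega\cap\inter D)$. So $s_n$ extends to a univalent map on $N\cup(\Omega\cap D)$ that takes $\Omega\cap\inter D$ onto $V_n$.

If $D_n\subset U$, then $\Omega\cap D$ would be compact and hence equal to $D$. So $D_n$ meets $\bd U$. By Lemma~\ref{lem:regular} it contains a disk disjoint from $U$.

Now glue the disks $(\Ch\setminus D)\cup N$ and $D_n\cup s_n(N)$ along $N$, using $s_n$. The result is a Riemann sphere. The set $\Omega\cup(\Ch\setminus D)$ embeds in it, by the identity on $(\Ch\setminus D)\cup N$ and by $s_n$ on $\Omega\cap D$, and the image omits a disk. Uniformizing this sphere gives $e$.
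\end{proof}

\begin{lem}\label{lem:open}
Let $x\in\Lambda\cap\bd\Omega$ and $\varepsilon>0$. There is a conformal conjugacy $h$ from $(\Omega,T)$ to a model $(\Omega',T')$, with $T'$ of the same kind as $T$, such that in the spherical metric $h$ is uniformly $\varepsilon$-close to the identity and the exterior of $\Omega'$ has a point within $\varepsilon$ of $x$.
\end{lem}

\begin{proof}
Let $r>0$ be small and put $\Delta=\D(x,r)$. We first find a univalent map $e$ on $\Omega\cup(\Ch\setminus\overline\Delta)$ that fixes $\infty$ and has non-dense image.

If $\overline{\D(x,r/2)}\setminus\Omega$ contains a non-degenerate continuum, map the complementary component of this continuum that contains $\infty$ conformally onto $\Ch\setminus\overline\D$. Otherwise $\overline{\D(x,r/2)}\setminus\Omega$ is totally disconnected. Then some smooth Jordan curve in $\Omega\cap\Delta$ surrounds $x$, and Lemma~\ref{lem:fill} applies.

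Normalize $e$ so that $e(z)=z+O(1/z)$ at $\infty$. By the classical estimates for univalent functions outside a disk, $e(\Ch\setminus\overline\Delta)$ contains the complement of $\overline{\D(x,2r)}$. So $e$ omits a disk $B\subset\D(x,2r)$. For $|z-x|\ge2r$ we also have
\[
|e(z)-z|\le\frac{Cr^2}{|z-x|},\qquad |e'(z)-1|\le\frac{Cr^2}{|z-x|^2},
\]
with an absolute constant $C$. Hence, for a large absolute constant $M$, the map
\[
E_0(z)=z+\eta\left(\frac{|z-x|}{Mr}\right)(e(z)-z)
\]
is injective and $2$-quasiconformal, and it omits $B$. It is the identity outside $\D(x,Mr)$, and it is conformal outside the annulus $R=\{Mr/2\le|z-x|\le Mr\}$.

For small $r$ the disks $T^n(\D(x,Mr))$, $n\in\Z$, are disjoint. Put $E=T^nE_0T^{-n}$ on these disks and $E=\mathrm{id}$ elsewhere. Then $E$ commutes with $T$.

Let $\mu$ be the complex dilatation of $E^{-1}$ on $\bigcup_nE(T^n(R))$, and let $\mu=0$ elsewhere. This coefficient is $T$-invariant. Let $\Psi$ be the solution of the Beltrami equation that fixes $0,1,\infty$. Then $T'=\Psi T\Psi^{-1}$ is of the same kind as $T$. The map $h=\Psi\circ E$ is a conformal conjugacy on $\Omega$, and its image omits $\Psi(B)$.

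As $r\to0$, the spherical diameters of the disks $T^n(\D(x,Mr))$ tend to $0$ uniformly in $n$, and their total spherical area tends to $0$. So $E$ and $\Psi$ tend uniformly to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm B}, {\rm(i)$\Rightarrow$(ii)}]
If $\Omega$ is simply connected, then $\varphi$ is injective, and so $d=1$. It remains to find a regular model.

Let $\mathcal E$ be the set of conformal conjugacies from $(\Omega,T)$ to models of the same kind, with the uniform spherical metric. By Hurwitz's theorem, a non-constant uniform limit of such maps is univalent and takes values in $\Lambda$. It conjugates $T$ to $w+1$, or to $\lambda'w$ with $|\lambda'|\ge1$. The case $|\lambda'|=1$ is impossible, since $T$ acts freely and properly discontinuously. So $\mathcal E$ is an open subset of a complete metric space, and Baire's theorem applies to it.

Let $\mathcal E_k$ be the set of $h\in\mathcal E$ such that every point of $\bd h(\Omega)$ is at spherical distance less than $1/k$ from the exterior of $h(\Omega)$. If $h,h'\in\mathcal E$ are $\varepsilon$-close, then $\bd h(\Omega)$ and $\bd h'(\Omega)$ are within Hausdorff distance $\varepsilon$. Moreover, a given exterior point of $h(\Omega)$ stays exterior when $\varepsilon$ is small. By compactness of the boundary, $\mathcal E_k$ is open.

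To see that $\mathcal E_k$ is dense, take $h\in\mathcal E$ and a finite $1/(4k)$-dense subset of $\bd h(\Omega)$. The boundary points in $\Lambda$ are dense in the boundary of any model of $U$. So we can apply Lemma~\ref{lem:open} successively near each point of this finite set. We choose each $\varepsilon$ so small that the exterior points obtained earlier remain exterior. This gives elements of $\mathcal E_k$ arbitrarily close to $h$.

Now take $h\in\bigcap_k\mathcal E_k$. Every boundary point of $h(\Omega)$ is a limit of exterior points, so $h(\Omega)$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm B}, {\rm(ii)$\Rightarrow$(i)}]
We may assume that $(\Omega,T)$ is regular. Put $X=\pi(\Omega)$.

\smallskip\noindent\emph{Step 1: a rational map with the given model.}
We find a rational map $g$ of degree $d$ fixing $\infty$, and a domain $A\subset\C$ with $g^{-1}(A)=A$ on which $g^n\to\infty$. We also find a holomorphic map $\varphi\colon A\to\Lambda$ such that $V=\varphi^{-1}(\Omega)$ is connected, $\varphi\colon V\to\Omega$ is a covering, and \eqref{eq:model} holds with $g$ in place of $f$. For $d=1$ take $g=T$, $A=\Lambda$ and $\varphi=\mathrm{id}$.

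Let $d\ge2$, so that $\Omega$ is multiply connected. If $T$ is a dilation and no loop in $\Omega$ winds around $0$, then a multiple of a branch of the logarithm conjugates $(\Omega,T)$ to a regular translation model. So we may assume that either $T$ is a translation, or some loop in $\Omega$ winds around $0$.

We claim that there is an exterior point $v\in\Lambda$ of $\Omega$ such that, with $O=\{T^n(v):n\in\Z\}$,
\begin{equation}\label{eq:onto}
\pi_1(\Omega)\to\pi_1(\Lambda\setminus O)\quad\text{is surjective.}
\end{equation}
Choose a compact connected subsurface $X_0\subset X$ that contains the projection of a path in $\Omega$ from a point $w$ to $T(w)$.

In the dilation case, let $X_0$ also contain the projection of a loop winding around $0$. Then $X_0$ has genus one, so the components of $Y\setminus X_0$ are disks. Let $v$ be any exterior point.

In the translation case, let $X_0$ also contain the projection of a Jordan curve in $\Omega$ that surrounds a point outside $\Omega$. By regularity this curve surrounds an exterior point $v$. Compactify $Y$ to a sphere by adding two points. These two points and $\pi(v)$ lie in three different complementary disks of $X_0$.

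In both cases every loop in $Y\setminus\{\pi(v)\}$ can be pushed into $X_0$. So $\pi_1(X)\to\pi_1(Y\setminus\{\pi(v)\})$ is surjective. Passing to the kernels of the homomorphisms onto the deck group $\langle T\rangle$ gives \eqref{eq:onto}.

Put $\kappa=1/\lambda$ in the dilation case and $\kappa=1$ in the translation case, and let
\[
q(w)=\frac\kappa d\bigl((1+w)^d-1\bigr),\qquad g(z)=\frac1{q(1/z)}.
\]
The fixed point $0$ of $q$ is attracting with multiplier $\kappa$, or parabolic with one petal. Its immediate basin contains the only finite critical point $-1$, so this basin is completely invariant. The orbit of $-1$ does not land on $0$; see \cite[\S8 and \S10]{Mil06}.

Let $A$ be the corresponding basin of $g$, with $\infty$ and its iterated preimages removed. The Koenigs or Fatou coordinate gives a map $\varphi\colon A\to\Lambda$ with $\varphi\circ g=T\circ\varphi$, which we normalize by $\varphi(-1)=v$. It is univalent on a forward invariant open set that absorbs all orbits in $A$. The image of this set contains $T^n(L)$ for each compact $L\subset\Lambda$ and all large $n$.

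The postcritical points of $g$ in $A$ are mapped by $\varphi$ into $O$. It now follows from $\varphi=T^{-n}\circ\varphi\circ g^n$ that \eqref{eq:model} holds and that $\varphi$ is a covering over $\Lambda\setminus O$. The total space $A\setminus\varphi^{-1}(O)$ is connected, so \eqref{eq:onto} implies that $V=\varphi^{-1}(\Omega)$ is connected. Finally, $g^{-1}(V)=V$ and $V$ contains no critical value of $g$. So $g\colon V\to V$ is a covering of degree $d$.

\smallskip\noindent\emph{Step 2: inserting poles outside $V$.}
Let $\Phi=\pi\circ\varphi\colon A\to Y$. Choose a sequence $(y_j)$ in $A\cap\bd V$ that accumulates at every point of $A\cap\bd V$. Put $Q_0=\{\pi(v)\}$ if $d\ge2$, and $Q_0=\emptyset$ if $d=1$. We construct disks $B_j$ and compact sets $Q_j\subset Y\setminus\overline X$ inductively.

The map $\Phi$ is open, $\Phi(y_j)\in\bd X$, and $\Omega$ is regular. So there is $x_j\in A$ with
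\[
|x_j-y_j|<1/j,\qquad \Phi(x_j)\notin\overline X\cup Q_{j-1}.
\]
Let $a_j$ be a point on the forward $g$-orbit of $x_j$ with $|a_j|>j$. Let $B_j$ be a disk of radius less than $1$ centered at $a_j$. We take it so small that $\overline{B_j}\subset A$, that $\pi$ is injective on $\varphi(\overline{B_j})$, and that $\Phi(\overline{B_j})$ avoids $\overline X\cup Q_{j-1}$. Set $Q_j=Q_{j-1}\cup\Phi(\overline{B_j})$.

These disks satisfy \eqref{eq:wander} and are disjoint from $V$. Lemma~\ref{lem:straight} with $K=2$ gives maps $F$ and $\psi$ such that $f=\psi F\psi^{-1}$ is transcendental meromorphic. On $V$ we have $F=g$, and $\psi$ is conformal there. So $U=\psi(V)$ is contained in an invariant Baker domain of $f$.

To see that $U$ is the whole Baker domain, we show that $\bd V$ lies in the closure of the prepoles of $F$. The $F$-orbit of $x_j$ agrees with its $g$-orbit until it reaches the pole $a_j$. This deals with the closure of $A\cap\bd V$, which for $d=1$ is all of $\bd V$.

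For $d\ge2$, the remaining points of $\bd V$ lie in $J(g)$ or are iterated preimages of $\infty$ under $g$. These preimages accumulate at every point of $J(g)$, because $\infty$ is not exceptional for $g$. Their orbits avoid $A$, so they are also prepoles of $F$.

Hence $U$ is a Baker domain on which $f$ is conformally conjugate to $g|_V$. It has degree $d$ and model $(\Omega,T)$.

The function $f$ has no finite asymptotic values. A critical value of $F$ lies in some $g(B_j)$ or, for $d\ge2$, is one of the critical values $0$ and $g(-1)$ of $g$. In each case its $g$-orbit avoids $V$ and all the disks $B_j$. Therefore $U\cap P(f)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\rm C]
If $f|_U$ is univalent, then by the result of \cite{Bol99} quoted above it is proper, and hence an automorphism of $U$. By Proposition~\ref{prop:model}, $U$ has a model, and by \eqref{eq:model} the map $\varphi$ is a conformal conjugacy. Now apply Theorem~B with $d=1$. An infinitely connected regular model is given in Example~\ref{ex:disks}.
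\end{proof}

\section{Examples}

\begin{ex}\label{ex:disks}
Let $T(w)=w+1$ and $\Omega=\C\setminus\bigcup_{n\in\Z}\overline{\D(n,1/4)}$. This model is regular. So some meromorphic function has a Baker domain on which it is conformally conjugate to $T|_\Omega$. For each $d\ge2$, the same $\Omega$ is the model of a Baker domain on which the function has degree $d$ and no critical points.
\end{ex}

\begin{ex}
Let $T(w)=w+1$, let $C\subset\D(0,1/4)$ be a Cantor set of zero length, and let $\Omega=\C\setminus(C+\Z)$. By Theorem~A, this is the model of a Baker domain without singular values. By Painlev\'e's theorem every univalent map on $\Omega$ is a M\"obius map, so the model is not conjugate to a regular one. By Theorem~B, the degree on any such Baker domain must be infinite.
\end{ex}

We end with the quotients of finite topological type.

\begin{proof}[Proof of Corollary~\rm D]
Suppose that $X=\Omega/T\subset Y$, where $(\Omega,T)$ is as in Theorem~A. Let $\widehat Y$ be $Y$ itself if $Y$ is a torus, and its two-point compactification if $Y$ is a cylinder. Then $X$ has genus at most one, and the inclusion $X\to\widehat Y$ extends injectively over the punctures of $X$.

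Since $Y\setminus X$ has no isolated points, the punctures are sent to $\widehat Y\setminus Y$. So $p\le2$, and $p=0$ if $X$ has genus one. If $h=0$, the extension would be onto $\widehat Y$ and $Y\setminus X$ would be finite, which is impossible. Finally, $X$ has a connected infinite cyclic covering, so it is not simply connected. This gives $h+p\ge2$ in genus zero.

Conversely, let $X$ be on the list. Gluing in disks, we realize $X$ as a torus or a sphere from which $h$ disjoint closed Jordan disks and $p$ points have been removed.

In case (a), write the torus as $(\C\setminus\{0\})/T$ for a dilation $T$. In case (b), choose two ends of $X$ which include all the punctures. Place them at $0$ and $\infty$, taking an interior point of the removed disk in the case of a hole, and write $\C\setminus\{0\}=\C/\Z$. In both cases $\Omega=\pi^{-1}(X)$ is a regular model.

For any model with quotient $X$, the domain $\Omega$ is simply connected exactly when $\pi_1(X)$ is cyclic, that is, when $X$ has genus zero and $h+p=2$. In that case $\varphi$ is an isomorphism, so $U$ is simply connected and $f|_U$ is univalent. Otherwise Lemma~\ref{lem:lift} lifts a non-contractible loop of $\Omega$ to a non-contractible loop of $U$, so $U$ is infinitely connected. The assertions on existence and degree now follow from Theorem~B.
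\end{proof}

\end{document}
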